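\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of bulk and soft-edge universality for singular values of products of Ginibre random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Wang and Zhang proved that the correlation kernel for the squared singular values of a product of $M$ complex Ginibre matrices converges to the sine kernel in the bulk and to the Airy kernel at the soft edge. We give a short, self-contained proof of both theorems. Up to a product of gamma functions, the Mellin transform of the kernel is a Lagrange interpolation polynomial. Each theorem then follows from Hermite's remainder formula by one application of dominated convergence. The contours are a fixed line and a fixed closed curve, which are used as they are in the bulk and slightly dilated at the edge.
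\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Products of Ginibre matrices}

The study of products of random matrices goes back to Furstenberg and Kesten \cite{FK}, who let the number of factors grow. When that number is fixed and the dimension grows instead, free probability describes the global distribution of the singular values. For complex Gaussian factors the local statistics are also accessible, through a determinantal structure found in \cite{AKW,AIK}. Kuijlaars and Zhang \cite{KZ} computed the scaling limit at the hard edge, and Liu, Wang and Zhang \cite{LWZ} computed those in the bulk and at the soft edge. This paper gives a simpler proof of the last two results.

Fix integers $M\ge1$ and $\nu_1,\dots,\nu_M\ge0$, and put $\nu_0=0$. Let $X_1,\dots,X_M$ be independent matrices with independent standard complex Gaussian entries, where $X_j$ has size $(n+\nu_j)\times(n+\nu_{j-1})$. By \cite[formula (18)]{AIK}, the squared singular values $x_1,\dots,x_n$ of $X_M\cdots X_1$ have a joint density proportional to
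\begin{equation}\label{eq:jpdf}
\prod_{j<k}(x_k-x_j)\,\det\big[w_{k-1}(x_j)\big]_{j,k=1}^n .
\end{equation}
The weights are the inverse Mellin transforms
\begin{equation}\label{eq:wk}
w_k(y)=\frac1{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}(s+\nu_1+1)_k\,W(s)\,y^{-s-1}\ud s,
\qquad W(s)=\prod_{j=1}^M\Gamma(s+\nu_j+1),
\end{equation}
where $\beta>-1$ is arbitrary and $(a)_k=a(a+1)\cdots(a+k-1)$.

\subsection{The correlation kernel}

As for every biorthogonal ensemble \cite{Borodin}, the density \eqref{eq:jpdf} defines a determinantal point process. Its correlation kernel is
\begin{equation}\label{eq:Kn}
K_n(x,y)=\sum_{j,k=0}^{n-1}x^j\,(\mathsf M^{-1})_{k,j}\,w_k(y),
\qquad \mathsf M_{j,k}=\int_0^\infty y^jw_k(y)\ud y .
\end{equation}
The analysis in \cite{LWZ} starts from a double contour integral for this kernel \cite[Proposition 5.1]{KZ}. We work directly from \eqref{eq:Kn}, and that integral appears as a special case in the proof of Lemma \ref{lem:formula}.

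\subsection{Limiting mean density}

For $0\le\phi\le\pi/(M+1)$ let
\begin{equation}\label{eq:chi}
r(\phi)=\frac{\sin((M+1)\phi)}{\sin(M\phi)},\qquad
\chi(\phi)=r(\phi)^M\,\frac{\sin((M+1)\phi)}{\sin\phi},
\end{equation}
with the values at $0$ defined by continuity. Since $\theta\cot\theta$ decreases strictly on $(0,\pi)$, the ratio $\sin((M+1)\phi)/\sin(k\phi)$ has negative logarithmic derivative for $1\le k\le M$. Hence
\begin{equation}\label{eq:mono}
r'(\phi)<0\quad\text{and}\quad\chi'(\phi)<0\qquad\text{for }0<\phi<\frac{\pi}{M+1}.
\end{equation}
Thus $\chi$ decreases from $x_*=(M+1)^{M+1}/M^M$ to $0$.

After division by $n^M$, the squared singular values are asymptotically distributed according to the Fuss--Catalan law on $[0,x_*]$. Its density at the point $\chi(\varphi)$ is \cite{Biane,HM,Neuschel}
\begin{equation}\label{eq:rho}
\rho(\varphi)=\frac{r(\varphi)\sin\varphi}{\pi\chi(\varphi)}.
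\end{equation}
We use \eqref{eq:rho} only as a definition.

\subsection{Statement of the main results}

The limits are the sine and Airy kernels
\[
K_{\sin}(\xi,\eta)=\frac{\sin\pi(\xi-\eta)}{\pi(\xi-\eta)},\qquad
K_{\Ai}(\xi,\eta)=\frac{\Ai(\xi)\Ai'(\eta)-\Ai'(\xi)\Ai(\eta)}{\xi-\eta}.
\]
The following two statements are Theorems 1.1 and 1.2 of \cite{LWZ}.

\begin{thm}[Bulk universality]\label{thm:bulk}
Let $0<\varphi<\pi/(M+1)$, $x_0=\chi(\varphi)$ and $\rho=\rho(\varphi)$. Then, locally uniformly in $(\xi,\eta)\in\R^2$,
\[
\lim_{n\to\infty}e^{\pi(\eta-\xi)\cot\varphi}\,\frac{n^{M-1}}{\rho}\,
K_n\Big(n^M\Big(x_0+\frac{\xi}{n\rho}\Big),\,n^M\Big(x_0+\frac{\eta}{n\rho}\Big)\Big)=K_{\sin}(\xi,\eta).
\]
\end{thm}

\begin{thm}[Soft edge universality]\label{thm:edge}
Let $c_2=2^{-1/3}(M+1)^{M+2/3}M^{1-M}$. Then, locally uniformly in $(\xi,\eta)\in\R^2$,
\[
\lim_{n\to\infty}e^{2^{-1/3}(M+1)^{2/3}n^{1/3}(\eta-\xi)}\,n^{M-\frac23}c_2\,
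K_n\Big(n^M\Big(x_*+\frac{c_2\xi}{n^{2/3}}\Big),\,n^M\Big(x_*+\frac{c_2\eta}{n^{2/3}}\Big)\Big)=K_{\Ai}(\xi,\eta).
\]
\end{thm}

\subsection{About the proof}

The method of \cite{LWZ} was carried over to Muttalib--Borodin ensembles in \cite{FW,Zhang}. Growing $M$ and growing $\nu_j$ are studied in \cite{LWW,Gu1,Gu2}. By a different route, \cite{GHW} obtains bulk universality for noncomposite polynomials in Wigner matrices. That result concerns the point process outside a finite set of energies, and gives neither the kernel limit nor the edge. For Theorems \ref{thm:bulk} and \ref{thm:edge} themselves, the simplest earlier proof we know is the original one.

Ours is still a saddle point argument. It takes from \cite{LWZ} the phase function, the two curves through its saddle points, and the computation \eqref{eq:onSigma}, and proves everything it needs about them. Three devices replace the rest of the analysis.

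\begin{enumerate}
\item \emph{Interpolation.} The Mellin transform of $K_n(x,\cdot)$ is $W(s)$ times the polynomial interpolating $x^s/W(s)$ at $0,\dots,n-1$. Hermite's formula for it holds whether or not the two contours cross, and in the bulk the remainder only has to be bounded in modulus. This removes the splitting of the closed contour, the principal values and the Gaussian analysis at the saddle points.

\item \emph{A half-step shift.} We rescale by $s=nz-\frac12$ instead of $s=nz$. The closed contour may then pass through $z=0$, and one form of Stirling's formula serves on the whole of both contours. In \cite{LWZ} the contour is indented at the origin, three approximations of the integrand are used, and three positions of the vertical line are distinguished.

\item \emph{Dilation.} At the edge the two contours touch. Multiplying them by $1\pm\epsilon$, with $\epsilon$ of order $n^{-1/3}$, separates them and produces Gaussian decay. No piecewise contours or intermediate scales are needed.
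\end{enumerate}

Some of the ingredients have clear precedents. That the sine kernel is the residue left by crossing contours is explained by Okounkov \cite[Section 3.2]{Okounkov}, and the crossed form of kernels like ours is recorded by Claeys and Zhang \cite[Remark 2]{CZ}. Discarding the crossed double integral by dominated convergence is a familiar step; see \cite{AK} for a recent instance. Lagrange polynomials enter a correlation kernel in \cite[Appendix A]{CNV}, and Stirling's formula for $\Gamma(z+\frac12)$ is classical. We do not track the error terms that occur in the proofs of \cite{LWZ}, which are not part of the theorems, and we do not treat the other product models sketched there.

Section \ref{sec:proofs} derives the interpolation formula and deduces both theorems from one lemma on the size of the integrand. That lemma is proved in Section \ref{sec:lemma}.

\section{Proofs of the main theorems}\label{sec:proofs}

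\subsection{Notations and the interpolation formula}

The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. We take $\arg z\in(-\pi,\pi]$ and $0\log0=0$, and write $\nu=\nu_1+\dots+\nu_M$. Fix $x_0=\chi(\varphi)$ with $0\le\varphi<\pi/(M+1)$, so that $\varphi=0$ corresponds to the soft edge.

Extend $r$ to a smooth even function, and put
\[
\zeta(\phi)=r(\phi)e^{i\phi}\quad\Big(|\phi|\le\frac{\pi}{M+1}\Big),\qquad
z_\pm=\zeta(\pm\varphi),\qquad z_0=\zeta(0)=1+\frac1M .
\]
Let $\Sigma$ be the curve traced by $\zeta$. It is a positively oriented Jordan curve in the half plane $\Re z\ge0$, which passes through $0$ and surrounds the interval $(0,z_0)$. Let $\cC$ be the upward vertical line through $z_\pm$. By \eqref{eq:mono},
\begin{equation}\label{eq:Rezeta}
\Re\zeta'(\phi)=r'(\phi)\cos\phi-r(\phi)\sin\phi<0\qquad\text{for }0<\phi<\frac{\pi}{M+1}.
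\end{equation}
So a vertical line meets $\Sigma$ at most twice. If $\varphi>0$, then $\cC$ crosses $\Sigma$ transversally at $z_\pm$, and the part of $\cC$ inside $\Sigma$ is the segment joining these points. If $\varphi=0$, then $\cC$ touches $\Sigma$ from the right at $z_0$.

The phase function is
\begin{equation}\label{eq:F}
F(z)=(M+1)z(\log z-1)-(z-1)(\log(z-1)-1)-z\log x_0-\ell,
\end{equation}
where the real constant $\ell$ is chosen so that $\Re F(z_\pm)=0$. It is analytic off $(-\infty,1]$. Its real part is continuous on $\mathbb C$ and symmetric about the real axis. Finally, with $\omega(s)=s(s-1)\cdots(s-n+1)$, let
\begin{equation}\label{eq:G}
G_n(z)=\frac{W(nz-\frac12)\,\omega(nz-\frac12)\,(n^Mx_0)^{-nz}}{(2\pi)^{M/2}\,n^{n+\nu}\,e^{n\ell}} .
\end{equation}
The denominator is only a normalization.

\begin{lem}\label{lem:formula}
Let $0\le\epsilon<1/(M+1)$, and let $D$ be the interior of $(1-\epsilon)\Sigma$. For $a,b\in\R$ put $x=n^Mx_0e^{a/n}$ and $y=n^Mx_0e^{b/n}$. Then
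\begin{multline}\label{eq:formula}
\frac{\sqrt{xy}}{n}K_n(x,y)=\frac1{2\pi i}\int_{((1+\epsilon)\cC)\cap D}e^{(a-b)s}\ud s\\
+\frac1{(2\pi i)^2}\int_{(1+\epsilon)\cC}\ud s\oint_{(1-\epsilon)\Sigma}\ud t\,
\frac{G_n(s)}{G_n(t)}\,\frac{e^{at-bs}}{s-t}.
\end{multline}
\end{lem}

\begin{proof}
By \eqref{eq:wk} and \eqref{eq:Kn} there is a polynomial $p$ of degree less than $n$, depending on $x$, such that for every $\beta>-1$
\begin{equation}\label{eq:mellin}
K_n(x,y)=\frac1{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}W(s)p(s)y^{-s-1}\ud s .
\end{equation}
For $k=0,\dots,n-1$, Mellin inversion and \eqref{eq:Kn} give
\[
W(k)p(k)=\int_0^\infty K_n(x,y)y^k\ud y=x^k .
\]
So $p$ interpolates the entire function $h(t)=x^t/W(t)$ at the zeros of $\omega$.

Let $\Lambda$ be a positively oriented, piecewise smooth Jordan curve around these zeros, and let $s\notin\Lambda$ with $\omega(s)\ne0$. The residues of $\omega(s)h(t)/(\omega(t)(s-t))$ at $t=0,\dots,n-1$ add up to Lagrange's expression for $p(s)$, and the residue at $t=s$ is $-h(s)$. This gives Hermite's formula
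\begin{equation}\label{eq:hermite}
W(s)p(s)=x^s\,\mathbf 1_{\{s\text{ inside }\Lambda\}}
+\frac1{2\pi i}\oint_\Lambda\frac{W(s)\omega(s)}{W(t)\omega(t)}\,\frac{x^t}{s-t}\ud t .
\end{equation}
(With $\beta=-\frac12$ and $\Lambda$ to the right of the line, \eqref{eq:mellin} and \eqref{eq:hermite} give the double integral of \cite{KZ}.)

Since $(1-\epsilon)z_0>1$, the domain $D$ contains $(0,1)$. We may therefore take $\Lambda=n(1-\epsilon)\Sigma-\frac12$, and take $n(1+\epsilon)\cC-\frac12$ as the line in \eqref{eq:mellin}. Insert \eqref{eq:hermite}, which is valid at all but finitely many points of the line, and replace $s,t$ by $ns-\frac12$, $nt-\frac12$. The result is \eqref{eq:formula}.
\end{proof}

The next lemma contains the estimates for both theorems. Its proof is given in Section \ref{sec:lemma}.

\begin{lem}\label{lem:est}
\begin{enumerate}
\item[\rm(a)] Except at $z_\pm$, we have $\Re F<0$ on $\cC$ and $\Re F>0$ on $\Sigma$.
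\item[\rm(b)] As $n\to\infty$, $G_n(z)e^{-nF(z)}\to z^\nu$ uniformly in a neighbourhood of $\{z_+,z_-\}$.
\item[\rm(c)] For every open set $U\supset\{z_+,z_-\}$ there are $c,C>0$ such that, for all $n$ and $0\le\epsilon\le c$,
\[
|G_n((1+\epsilon)z)|\le Ce^{-cn|z|}\quad(z\in\cC\setminus U),\qquad
|G_n((1-\epsilon)z)|^{-1}\le Ce^{-cn}\quad(z\in\Sigma\setminus U).
\]
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{thm:bulk}}

Apply Lemma \ref{lem:formula} with $\epsilon=0$, where $x,y$ are the arguments of $K_n$ in the theorem. Locally uniformly in $\xi,\eta$,
\[
a\to\frac{\xi}{\rho x_0},\qquad b\to\frac{\eta}{\rho x_0},\qquad\frac{\sqrt{xy}}{n}\sim n^{M-1}x_0 .
\]
By \eqref{eq:rho} we have $z_\pm=\pi\rho x_0(\cot\varphi\pm i)$. The first term of \eqref{eq:formula} is thus
\[
\frac1{2\pi i}\int_{z_-}^{z_+}e^{(a-b)s}\ud s\longrightarrow\rho x_0\,e^{\pi(\xi-\eta)\cot\varphi}K_{\sin}(\xi,\eta).
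\]

It remains to show that the second term tends to $0$. The factor $e^{at-bs}$ is uniformly bounded, because $\Re s$ is constant and $\Sigma$ is bounded. Use parts (a) and (b) of Lemma \ref{lem:est} near $z_\pm$, and part (c) elsewhere. For large $n$ they give $|G_n(s)|\le Ce^{-c|s|}$ on $\cC$ and $|G_n(t)|^{-1}\le C$ on $\Sigma$. Hence the second term is bounded by
\[
C\int_{\cC}\oint_\Sigma\frac{|G_n(s)|}{|s-t|}\,|\mathrm dt|\,|\mathrm ds|,
\]
which does not depend on $\xi,\eta$. The majorant $e^{-c|s|}/|s-t|$ is integrable on $\cC\times\Sigma$, since the curves cross transversally and $(u^2+v^2)^{-1/2}$ is locally integrable on $\R^2$. By part (c), $G_n(s)\to0$ for every $s\in\cC\setminus\{z_+,z_-\}$. Dominated convergence finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:edge}}

Now $\varphi=0$, $x_0=x_*$ and $z_\pm=z_0$. From \eqref{eq:F} we find $F(z_0)=F'(z_0)=F''(z_0)=0$ and $F'''(z_0)=M^3/(M+1)$, that is,
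\begin{equation}\label{eq:taylor}
F(z_0(1+q))=\frac{\kappa}{3}q^3+\bigO(q^4),\qquad\kappa=\frac{(M+1)^2}{2}.
\end{equation}
Choose $\epsilon=(\kappa n)^{-1/3}$. Then
\begin{equation}\label{eq:consts}
\epsilon^{-1}=2^{-1/3}(M+1)^{2/3}n^{1/3},\qquad nz_0\epsilon=x_*n^{2/3}/c_2 .
\end{equation}

\paragraph{Rescaling.}
For large $n$, apply Lemma \ref{lem:formula} with this $\epsilon$ and with $a=\xi/(z_0\epsilon)$, $b=\eta/(z_0\epsilon)$. The contours are disjoint, with the line on the right, so the first term of \eqref{eq:formula} is absent. The substitution $s=z_0(1+\epsilon\sigma)$, $t=z_0(1+\epsilon\tau)$ gives
\begin{equation}\label{eq:J}
J_n(\xi,\eta):=e^{(\eta-\xi)/\epsilon}\frac{\sqrt{xy}}{nz_0\epsilon}K_n(x,y)
=\frac1{(2\pi i)^2}\int\ud\sigma\oint\ud\tau\,\frac{G_n(s)}{G_n(t)}\,\frac{e^{\xi\tau-\eta\sigma}}{\sigma-\tau},
\end{equation}
where $x=n^Mx_*e^{\xi/(nz_0\epsilon)}$ and $y=n^Mx_*e^{\eta/(nz_0\epsilon)}$. By \eqref{eq:consts}, these become the arguments in the theorem after $\xi$ and $\eta$ are changed by $\bigO(n^{-2/3})=o(\epsilon)$. Moreover $\sqrt{xy}/(nz_0\epsilon)\sim n^{M-2/3}c_2$. It therefore suffices to prove that $J_n(\xi_n,\eta_n)\to K_{\Ai}(\xi,\eta)$ whenever $(\xi_n,\eta_n)\to(\xi,\eta)$.

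Parametrize the contours by
\[
s=(1+\epsilon)z_0(1+i\epsilon u),\quad u\in\R,\qquad\qquad
t=(1-\epsilon)\zeta(\epsilon v),\quad|\epsilon v|\le\frac{\pi}{M+1},
\]
and let the integrand be zero for other $v$. The derivatives $\mathrm d\sigma/\mathrm du$ and $\mathrm d\tau/\mathrm dv$ are uniformly bounded, and
\begin{equation}\label{eq:st}
\Re\sigma=1,\qquad\Re\tau\le-1,\qquad|\tau|\le C(1+|v|).
\end{equation}
Since $r$ is even, $\zeta(\theta)=z_0(1+i\theta+\bigO(\theta^2))$. For fixed $u,v$ we thus have $\sigma\to1+iu$ and $\tau\to-1+iv$, and both derivatives tend to $i$. By \eqref{eq:taylor} and Lemma \ref{lem:est}(b),
\begin{equation}\label{eq:pointwise}
\frac{G_n(s)}{G_n(t)}\longrightarrow\exp\Big(\frac{(1+iu)^3}{3}-\frac{(-1+iv)^3}{3}\Big).
\end{equation}

\paragraph{A majorant.}
We claim that for every $L>0$ and all sufficiently large $n$,
\begin{equation}\label{eq:major}
|G_n(s)|\le C_Le^{-L|u|},\qquad|G_n(t)|^{-1}\le C_Le^{-L|v|}.
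\end{equation}

Let $z$ be either $z_0(1+i\theta)\in\cC$ or $\zeta(\theta)\in\Sigma$. For small real $\lambda$ and $\theta$ we have in both cases $(1+\lambda)z=z_0(1+q)$ with $q=(\lambda+i\theta)(1+\bigO(\theta))$. So the derivative of \eqref{eq:taylor} yields
\[
\frac{\partial}{\partial\lambda}F((1+\lambda)z)=\kappa(\lambda+i\theta)^2\big(1+\bigO(|\lambda|+|\theta|)\big).
\]
Fix $\delta>0$ so small that, for $|\lambda|,|\theta|\le\delta$, this error term has modulus at most $\frac12$ and Lemma \ref{lem:est}(b) applies at $(1+\lambda)z$. Then, for $|\lambda|\le\epsilon\le\delta$ and $|\theta|\le\delta$,
\[
\frac{\partial}{\partial\lambda}\Re F((1+\lambda)z)\le\kappa(\lambda^2-\theta^2)+\frac\kappa2(\lambda^2+\theta^2)\le\frac\kappa2(3\epsilon^2-\theta^2).
\]
Integrate over $0\le\lambda\le\epsilon$ if $z\in\cC$, and over $-\epsilon\le\lambda\le0$ if $z\in\Sigma$. Using the sign of $\Re F(z)$ from Lemma \ref{lem:est}(a), and $n\kappa\epsilon^3=1$, we obtain
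\[
n\Re F(s)\le\frac{3-u^2}{2}\quad(|\epsilon u|\le\delta),\qquad
-n\Re F(t)\le\frac{3-v^2}{2}\quad(|\epsilon v|\le\delta).
\]
With Lemma \ref{lem:est}(b), this proves \eqref{eq:major} in these ranges. Outside them, Lemma \ref{lem:est}(c) gives $|G_n(s)|\le Ce^{-cn\epsilon|u|}$ and $|G_n(t)|^{-1}\le Ce^{-cn}\le Ce^{-cn\epsilon|v|/2}$. As $n\epsilon\to\infty$, the claim follows.

\paragraph{The limit.}
By \eqref{eq:st} we have $|\sigma-\tau|\ge2$ and $|e^{\xi_n\tau-\eta_n\sigma}|\le e^{C(1+|v|)}$. With \eqref{eq:pointwise}, and \eqref{eq:major} for some $L>C$, dominated convergence gives
\[
J_n(\xi_n,\eta_n)\longrightarrow\frac1{(2\pi i)^2}\int_{1+i\R}\ud\sigma\int_{-1+i\R}\ud\tau\,
\frac{e^{\sigma^3/3-\eta\sigma}}{e^{\tau^3/3-\xi\tau}}\,\frac1{\sigma-\tau}.
\]
Write $1/(\sigma-\tau)=\int_0^\infty e^{-\lambda(\sigma-\tau)}\ud\lambda$ and recall that $\Ai(\eta)=\frac1{2\pi i}\int_{1+i\R}e^{\sigma^3/3-\eta\sigma}\ud\sigma$. The limit becomes $\int_0^\infty\Ai(\xi+\lambda)\Ai(\eta+\lambda)\ud\lambda$, which equals $K_{\Ai}(\xi,\eta)$ \cite{TW}. \qed

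\begin{rmk}
The same bounds give the Tracy--Widom law for the largest squared singular value, whose proof is omitted in \cite[Remark 1]{LWZ}. Indeed, $J_n$ is a correlation kernel for the points $nz_0\epsilon\log(x_j/(n^Mx_*))$. For $\xi,\eta\ge-R$ with $R>0$, \eqref{eq:st} gives $|e^{\xi\tau-\eta\sigma}|\le e^{-\xi-\eta}e^{R|\tau+1|}$. Hence $|J_n(\xi,\eta)|\le C_Re^{-\xi-\eta}$ for large $n$, by \eqref{eq:major}. Hadamard's inequality then allows us to pass to the limit termwise in the Fredholm series for the probability that $(\xi,\infty)$ contains no point.
\end{rmk}

\section{Proof of Lemma \ref{lem:est}}\label{sec:lemma}

\subsection{The sign of $\Re F$ on the contours}

By symmetry it is enough to prove part (a) in the upper half plane, where
\[
F'(z)=(M+1)\log z-\log(z-1)-\log x_0 .
\]
For $0<\phi<\pi/(M+1)$, the addition formula for the sine gives
\begin{equation}\label{eq:triangle}
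\zeta(\phi)-1=\frac{\sin\phi}{\sin(M\phi)}\,e^{i(M+1)\phi}.
\end{equation}
Hence $F'(\zeta(\phi))=\log(\chi(\phi)/\chi(\varphi))$ is real, and
\begin{equation}\label{eq:onSigma}
\frac{\mathrm d}{\mathrm d\phi}\Re F(\zeta(\phi))=\log\frac{\chi(\phi)}{\chi(\varphi)}\cdot\Re\zeta'(\phi).
\end{equation}
By \eqref{eq:mono} and \eqref{eq:Rezeta} this has the sign of $\phi-\varphi$. So $\Re F$ has a strict minimum on the upper half of $\Sigma$ at $z_+$.

Now let $z\in\cC$ with $\phi=\arg z>0$. The derivative of $\Re F$ in the upward direction is
\begin{equation}\label{eq:onC}
-\Im F'(z)=\arg(z-1)-(M+1)\phi .
\end{equation}
This is negative if $\phi\ge\pi/(M+1)$. Otherwise, move outward along the ray of argument $\phi$. The right side of \eqref{eq:onC} decreases strictly, and by \eqref{eq:triangle} it vanishes at $\zeta(\phi)$. By \eqref{eq:Rezeta}, the point $z$ comes before $\zeta(\phi)$ on this ray if $\phi<\varphi$, and after it if $\phi>\varphi$. So \eqref{eq:onC} has the sign of $\varphi-\phi$, and $\Re F$ has a strict maximum on the upper half of $\cC$ at $z_+$. Since $\Re F(z_+)=0$, part (a) follows.

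\subsection{Stirling's formula with a half-step shift}

Define $\gamma$ by
\[
\Gamma(z+\tfrac12)=\sqrt{2\pi}\,e^{z\log z-z}\,\gamma(z).
\]
Stirling's formula \cite[formula 5.11.7]{NIST} states that $\gamma(z)\to1$ as $z\to\infty$, uniformly in each sector $|\arg z|\le\pi-\delta$. On the closed right half plane $\gamma$ is continuous and has no zeros, so
\begin{equation}\label{eq:right}
c\le|\gamma(z)|\le C\qquad(\Re z\ge0).
\end{equation}
The reflection formula $\Gamma(\frac12+z)\Gamma(\frac12-z)=\pi/\cos\pi z$ becomes
\begin{equation}\label{eq:left}
\frac1{\gamma(z)}=(1+e^{2\pi iz})\,\gamma(-z)\qquad(\Re z<0,\ \Im z\ge0).
\end{equation}
As $|\gamma(\bar z)|=|\gamma(z)|$, it follows that $1/\gamma$ is bounded on all of $\mathbb C$.

Substituting $\omega(nz-\frac12)=\Gamma(nz+\frac12)/\Gamma(nz-n+\frac12)$ into \eqref{eq:G}, we get the exact identity
\begin{equation}\label{eq:A}
G_n(z)=A_n(z)e^{nF(z)},\qquad
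A_n(z)=\frac{\gamma(nz)^{M+1}}{\gamma(nz-n)}\prod_{j=1}^M\prod_{k=1}^{\nu_j}\Big(z+\frac{k-\frac12}{n}\Big).
\end{equation}
Since $z_\pm\notin(-\infty,1]$, this proves part (b).

For part (c) we use the crude bounds
\begin{equation}\label{eq:crude}
|A_n(s)|\le C(1+|s|)^\nu\quad(\Re s\ge0),\qquad
|A_n(t)|\ge cn^{-\nu}\quad\big(t\in(1-\epsilon)\Sigma,\ 0\le\epsilon\le c\big).
\end{equation}
The first follows from \eqref{eq:right} and the boundedness of $1/\gamma$.

For the second, each linear factor in \eqref{eq:A} has modulus at least $1/(2n)$, and $|\gamma(nt)|\ge c$. So we only need $|\gamma(nt-n)|\le C$, and we may assume $\Im t\ge0$. If $\Re t\ge1$, this is \eqref{eq:right}. If $\Re t<1$, then by \eqref{eq:left} it suffices to bound $|1+e^{2\pi int}|$ from below. The curve $\Sigma$ has small argument only near $z_0>1$. Hence, for small $\epsilon$, such points $t$ lie in a fixed closed sector $\alpha\le\arg z\le\pi/2$ with $\alpha>0$, and so does $nt$. On this sector, vertex included, $1+e^{2\pi iz}$ has no zeros and tends to $1$ at infinity. This proves \eqref{eq:crude}.

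Finally, \eqref{eq:F} shows that $\Re F(z)=-\frac{M\pi}{2}|\Im z|+\bigO(\log|z|)$ as $z\to\infty$ in any vertical strip. Combine this with part (a) and the uniform continuity of $\Re F$ on compact sets. We obtain $c>0$ such that, for $0\le\epsilon\le c$,
\[
\Re F((1+\epsilon)z)\le-2c|z|\quad(z\in\cC\setminus U),\qquad
\Re F((1-\epsilon)z)\ge2c\quad(z\in\Sigma\setminus U).
\]
In \eqref{eq:A}, half of each exponent absorbs the corresponding power in \eqref{eq:crude}, and part (c) follows. \qed

\end{document}
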